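\documentclass[pra,twocolumn,aps,amsmath,amssymb,10pt,nofootinbib]{revtex4-2}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Neutrino decoherence in arbitrary spacetimes and a metric-independent bound on flavor coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the damping of neutrino oscillations from the Dirac equation along any null ray of any globally hyperbolic spacetime. The error estimate is uniform in the shape and width of the wave-packet and holds through caustics. We show that, at a given oscillation phase, flavor coherence obeys a sharp upper bound that does not depend on the metric. For Gaussian packets we obtain the complete damping exponent, which contains two gravitational terms besides the known one. The first grows exponentially along a photon sphere. The second limits the coherence length in terms of the surface gravity of the source, independently of the packet width. For short packets and small detectors, the damping tells nothing about the strong equivalence principle that the phase does not.
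\end{abstract}

\maketitle

\section{Introduction}

Neutrino oscillations are an interference effect among states of different mass, and they last only as long as these states overlap. Nussinov pointed out that different group velocities eventually destroy the overlap, so that the number of observable oscillations is of the order of the number of wavelengths in the packet~\cite{nussinov}. In flat spacetime this estimate has since been made quantitative in several equivalent ways~\cite{gkl,knw,akl}.

The influence of gravity on the oscillation phase is also well understood~\cite{stodolsky,cardall,fornengo}. In particular, the phase is proportional to the affine length of the null ray that joins source and detector~\cite{cardall}, and a covariant kinetic equation is available~\cite{yamamoto}. Wave-packet damping, on the other hand, has been computed for special backgrounds. Radial motion in the Schwarzschild field was treated in~\cite{chatelain,comment}, and in a general static and spherically symmetric field in~\cite{sadeghi}. Weak lenses and rotating sources were considered in~\cite{crocker,swami,lt,swami2}, and further geometries more recently in~\cite{ergashov,gregoris}. Damping by a gravitational environment~\cite{ghosh} is a different mechanism, which will not concern us. The usual method is to insert the phase of a classical trajectory into a flat-space Gaussian integral. It provides no error estimate, and its outcome depends on how the insertion is made~\cite{sadeghi}.

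With this method, and building on~\cite{extended}, Buoninfante, Luciano, Petruzziello and Smaldone~\cite{blps} connected decoherence with the strong equivalence principle (SEP). For radial Gaussian packets in a weak static field with potentials $\phi$ and $\psi$, they found the damping factor
\begin{equation}\label{old}
\exp\left[-\frac{\Delta m_{jk}^4\,(r_D-r_P+r_{SEP})^2}{32\,\sigma_x^2E_\infty^4}\right].
\end{equation}
Here $r_P$ and $r_D$ are the radii of production and detection, $\sigma_x$ is the packet width, $E_\infty$ is the energy at infinity and $r_{SEP}=\int_{r_P}^{r_D}(\phi-\psi)\,\dd r$. When $r_{SEP}<0$, as in $f(R)$ gravity, the damping is weaker than in general relativity. The strong-field problem was left open.

Equation~\eqref{old} raises the question of whether some gravitational field can preserve more oscillations than flat space does. Here we answer it by solving the propagation problem for the Dirac equation. We assume no symmetry, stationarity or weakness of the field, and neither radial motion nor a Gaussian shape. We find that the mass acts on the packet as a phase-space translation generated by the differential of the affine length, Eq.~\eqref{main}. This gives a sharp bound on coherence, Eq.~\eqref{bound}, which answers the question in the negative. It also gives the full Gaussian exponent, Eq.~\eqref{Gamma}, of which Eq.~\eqref{old} is one term. To our knowledge these three results are new.

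Some of the ideas that we use come from other fields. The reduction to a scalar equation adapts the diagonalization of multicomponent waves in~\cite{littlejohn}. The overlap of two mass eigenstates is a Loschmidt echo, and semiclassical expansions of such echoes were developed in~\cite{vanicek,bolte,combescure}. Finally, Ilmavirta and Uhlmann~\cite{ilmavirta} showed that the lag of a classical neutrino behind a photon, projected on the wave covector, is linear in the affine parameter in any spacetime. Our Eq.~\eqref{shift} is the operator version of this fact.

The plan of the paper is as follows. Section~\ref{sec2} describes the geometry, and Sec.~\ref{sec3} solves for the propagation and detection of the packets. In Sec.~\ref{sec4} we derive the consequences for decoherence and for tests of SEP. Conclusions are given in Sec.~\ref{sec5}. We set $\hbar=c=1$ and use the signature $(-,+,+,+)$.

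\section{Parametrization of the gravitational field}\label{sec2}

We consider a smooth, globally hyperbolic spacetime with a spin structure and a Cauchy foliation $t$. No field equation is imposed, so that any metric theory of gravity is covered. Fix a null geodesic from the production event $P=(0,x_0)$ to the detection event $D=(t_D,x_D)$. In a tube around it,
\begin{equation}\label{metric}
\dd s^2=-N^2\dd t^2+q_{ab}(\dd x^a+N^a\dd t)(\dd x^b+N^b\dd t).
\end{equation}
In all estimates, the size $L$ of this fixed configuration is the unit of length.

Let $E$ be the neutrino energy measured at $P$ by the observer normal to the initial slice, and put $\ep=1/E\le1$. We measure momenta in units of $E$, write $z=(x,p)$ and $|p|^2=q^{ab}p_ap_b$, and use the bracket $\{a,b\}=\partial_pa\cdot\partial_xb-\partial_xa\cdot\partial_pb$. Null rays follow the flow $\kappa_t$ of the Hamiltonian
\begin{equation}
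h=-N^ap_a+N|p| .
\end{equation}
The central ray is $z_t=\kappa_t(z_0)$, with $|p_0|=1$ and $z_{t_D}=(x_D,p_D)$. Since $\dd t/\dd\lambda=|p|/N$, the affine length of the ray with initial data $z$ is
\begin{equation}\label{affine}
\lambda_t(z)=\int_0^t\frac{N}{|p|}\big(t',\kappa_{t'}(z)\big)\,\dd t' .
\end{equation}
We denote by $\lambda$ and $\dot\lambda$ its value and its time derivative on the central ray at $D$. With
\begin{equation}
\omega_j=\frac{m_j^2}{2E},\qquad \omega_{jk}=\omega_j-\omega_k,\qquad \Phi_{jk}=\omega_{jk}\lambda ,
\end{equation}
the quantity $\Phi_{jk}$ is the usual covariant oscillation phase~\cite{cardall}.

We shall need the linear functions of $\zeta=z-z_0=(\zeta_x,\zeta_p)$ defined by
\begin{equation}
\ell_t=\dd\lambda_t\big|_{z_0},\qquad \ell=\ell_{t_D},\qquad Y=\dd(x\circ\kappa_{t_D})\big|_{z_0}.
\end{equation}
They give the change in affine length and in final position under a change of initial data. The three components of $Y$ have vanishing brackets, because $\kappa_t$ is canonical.

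Two identities follow from the homogeneity $p\cdot\partial_ph=h$. First, the flow commutes with rescalings of $p$, so that $\lambda_t$ has degree $-1$ and $x\circ\kappa_t$ has degree $0$ in $p$:
\begin{equation}\label{id1}
\ell(0,p_0)=-\lambda,\qquad Y(0,p_0)=0 .
\end{equation}
Second, the Lie derivative of $p\cdot\dd x$ along the flow is $\dd(p\cdot\partial_ph-h)=0$. Evaluating $\kappa_{t_D}^*(p\cdot\dd x)=p\cdot\dd x$ at $z_0$, we get
\begin{equation}\label{id2}
p_D\cdot Y(\zeta)=p_0\cdot\zeta_x .
\end{equation}

\section{Neutrino wave-packet treatment}\label{sec3}

Each mass eigenstate obeys the minimally coupled Dirac equation in vacuum. We use a tetrad adapted to the slices and absorb a factor $(\det q)^{1/4}$ in the spinor $\Psi_j=(\Psi_{jL},\Psi_{jR})$. The conserved norm is then that of $L^2(\dd^3x)$, and for a mass $m=\mu E$ the equation reads
\begin{align}
&i\ep\,\partial_t\Psi=\Op(H_\mu+\ep H')\Psi,\label{dirac}\\
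&H_\mu=-N^ap_a+N\begin{pmatrix}-\boldsymbol\sigma\cdot p&\mu\\ \mu&\boldsymbol\sigma\cdot p\end{pmatrix}.\nonumber
\end{align}
Here $\Op$ is Weyl quantization with $\hat p=-i\ep\nabla$, and $\boldsymbol\sigma\cdot p$ involves the tetrad components of $p$. The matrix $H'(t,x)$ contains the spin connection. It is independent of the mass, it preserves chirality, and it is Hermitian by current conservation. Its explicit form will not be needed.

\subsection{Source and detector}

Let $Z=(\hat x-x_0,\hat p-p_0)$. We call $\cC(\delta)$ the set of normalized Schwartz functions $v$ such that
\begin{equation}\label{class}
\sum_{A,B=1}^6\|Z_AZ_Bv\|\le\delta^2 .
\end{equation}
This condition implies $\|Z_Av\|\le\delta$ and, through the canonical commutator, $\ep\le\delta^2$.

Let $e(t,z)$ be a smooth unit two-spinor with $-\boldsymbol\sigma\cdot p\;e=|p|\,e$, defined near the central ray. We put $\mu_j=m_j/E$ and $\bar\mu=\max_j\mu_j$. Our assumptions are
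\begin{align}
&\Psi_j(0)=\big(e(0,z_0)f,\,0\big)+O(\delta+\bar\mu),\quad f\in\cC(\delta),\label{hyp1}\\
&\omega_j\,\delta\le K,\label{hyp2}
\end{align}
where $\delta$ is small and $K$ is an arbitrary fixed number. Remainders of vectors and operators are always meant in the $L^2$ norm. Note that
\begin{equation}\label{small}
\mu_j^2=2\ep\omega_j\le2K\delta,\qquad \ep\omega_j^2\le K^2\ep/\delta^2\le K^2 .
\end{equation}

For an isotropic Gaussian of width $\sigma$ one has $\delta\sim\max(\sigma/L,\,1/E\sigma)$. All widths $1/E\ll\sigma\ll L$ are thus admitted. Condition~\eqref{hyp2} allows baselines up to about $K$ coherence lengths and widths up to about $K$ oscillation lengths, both computed with $m_j^2$. Mixed states are included by letting $f$ take values in an auxiliary Hilbert space, which changes none of the estimates below.

The detector is a target that couples locally to the left-handed current and does not resolve energy. The probability of finding flavor $\beta$ when flavor $\alpha$ was emitted is
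\begin{equation}\label{prob}
P_{\alpha\to\beta}=\sum_{j,k}U^*_{\alpha j}U_{\beta j}U_{\alpha k}U^*_{\beta k}\,F_{jk},
\end{equation}
where $U$ is the mixing matrix and
\begin{equation}\label{F}
F_{jk}=\int\!\dd t\,\dd^3x\;w(t-t_D,x-x_D)\,\Psi_{kL}^\dagger Q\,\Psi_{jL}.
\end{equation}
The smooth positive matrix $Q(t,x)$ projects the current on the four-velocity of the target, and is normalized by $e^\dagger Qe=1$ at $D$. The response has the form
\begin{equation}
w(t,y)=\delta^{-1}W(t/\delta,y/\delta),
\end{equation}
with $W\ge0$ any fixed smooth function of compact support. It describes the shape, motion and time gating of the detector on the scale of the beam. Its efficiency along any line parallel to the ray is at most one:
\begin{equation}\label{eff}
\int\dd t\;w(t,\dot x_Dt+y)\le1\quad\hbox{for all }y,
\end{equation}
where $\dot x_D$ is the coordinate velocity of the ray at $D$.

Below, the constants $C$ and those implied by $O(\cdot)$ may depend on the metric, the ray, $K$, $Q$, $W$ and the constant in Eq.~\eqref{hyp1}. They do not depend on $E$, $m_j$, $\delta$ or $f$.

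\subsection{Propagation}

We use three standard facts~\cite{zworski}. If $a$ is bounded with all its derivatives, $\Op(a)$ is bounded uniformly in $\ep$. If one of the symbols $a,b$ is smooth with compact support, then
\begin{equation}\label{moyal}
\Op(a)\Op(b)=\Op\Big(ab+\frac{\ep}{2i}\{a,b\}\Big)+O(\ep^2),
\end{equation}
and the product is smaller than any power of $\ep$ when the supports are disjoint. Lastly, let $i\ep\partial_t\cU=\Op(h+\ep h')\cU$ and $\cU(0)=1$, with $h,h'$ real, smooth and compactly supported. Then Egorov's theorem gives, for bounded times,
\begin{equation}\label{egorov}
\cU^\dagger\Op(a)\,\cU=\Op(a\circ\kappa_t)+O(\ep)
\end{equation}
for $a$ smooth with compact support. The same holds for $a=x$, as one sees by integrating the Heisenberg equation for $\hat x$.

We also need an elementary estimate. Let all derivatives of $a$ of order at least one be bounded, and let $v\in\cC(\delta')$ for some $\delta'>0$. Then
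\begin{equation}\label{taylor}
\|\Op(a)v\|\le
\begin{cases}
C\delta' &\hbox{if } a(z_0)=0,\\
C\delta'^2 &\hbox{if } a(z_0)=0,\ \dd a|_{z_0}=0.
\end{cases}
\end{equation}
Indeed, Taylor's formula gives $a=\sum c_A\zeta_A$ in the first case and $a=\sum c_{AB}\zeta_A\zeta_B$ in the second, with coefficients bounded together with their derivatives. One then applies the exact identity $\Op(c\zeta_A)=\Op(c)Z_A-(\ep/2i)\Op\{c,\zeta_A\}$ once or twice, and uses $\ep\le\min(\delta',\delta'^2)$.

The first step is to remove the spinor structure. The vector
\begin{equation}
e_\mu=(e\cos\vartheta,\;e\sin\vartheta),\qquad\tan2\vartheta=\mu/|p|,
\end{equation}
is an exact eigenvector of $H_\mu$. With $\omega=\mu^2/2\ep$, its eigenvalue is
\begin{equation}\label{hmu}
h_\mu=h+\ep\omega\,b_\mu,\qquad b_\mu=\frac{2N}{\sqrt{|p|^2+\mu^2}+|p|}.
\end{equation}
Note that $b_\mu=b_0+O(\mu^2)$, and that $b_0$ is the integrand of Eq.~\eqref{affine}.

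Choose a cutoff $\chi(t,z)$ of small support, equal to one near $z_t$ and transported by the flow, so that $\partial_t\chi+\{h,\chi\}=0$. We try
\begin{align}
&\tilde\Psi=\Op(\chi e_\mu+\ep e')\,u,\label{ansatz}\\
&i\ep\,\partial_tu=\Op(h_\mu+\ep h')\,u,\qquad u(0)=f,\label{scalar}
\end{align}
with $e'$ and $h'$ to be determined. From now on $h$, $h'$ and $b_\mu$ are cut off smoothly outside a neighborhood of the support of $\chi$. We insert Eq.~\eqref{ansatz} in Eq.~\eqref{dirac} and use Eq.~\eqref{moyal}. The terms of order $\ep^0$ cancel. The coefficient of $\ep$ is $\Xi_\mu+(h_\mu-H_\mu)e'$, where
\begin{align}
\Xi_\mu={}&i\partial_t(\chi e_\mu)+\chi\,(h'-H')e_\mu\nonumber\\
&+\frac1{2i}\{\chi e_\mu,h_\mu\}-\frac1{2i}\{H_\mu,\chi e_\mu\}.
\end{align}

At $\mu=0$ only the left-handed block is involved. In this block let $\mathsf M=H_0-h$. Differentiating $e^\dagger \mathsf M=0$ gives $e^\dagger(\partial \mathsf M)e=0$ and $e^\dagger\{\mathsf M,e\}=2i\,\mathrm{Im}(\partial_xe^\dagger\cdot \mathsf M\,\partial_pe)$. Together with the transport equation for $\chi$, this shows that $e^\dagger\Xi_0=0$ if
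\begin{align}
h'={}&e^\dagger H'e-ie^\dagger\big(\partial_te+\{h,e\}\big)\nonumber\\
&+\mathrm{Im}\big(\partial_xe^\dagger\cdot \mathsf M\,\partial_pe\big).
\end{align}
This function is real, since $e^\dagger e=1$, and it does not depend on the mass. On the left-handed spinor orthogonal to $e$ one has $h-H_0=2N|p|$. The choice $e'=-\Xi_0/(2N|p|)$ therefore cancels the coefficient of $\ep$ at $\mu=0$.

All symbols are smooth in $\mu$, so $\tilde\Psi$ solves Eq.~\eqref{dirac} up to $O(\ep^2+\ep\mu)$. A spatial cutoff confines $\tilde\Psi$ to the coordinate tube, at a cost smaller than any power of $\ep$. By Eq.~\eqref{taylor}, $\tilde\Psi(0)$ agrees with the data~\eqref{hyp1}. Conservation of the norm and Duhamel's formula then give
\begin{equation}\label{step1}
\Psi_j(t)=\Op(\chi e_0)\,u_j(t)+O(\delta+\bar\mu).
\end{equation}
No eikonal phase has been introduced, and caustics therefore cause no difficulty.

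The second step is to solve Eq.~\eqref{scalar} relative to the massless evolution $\cU$. Writing $u_j=\cU v_j$, we have
\begin{equation}\label{inter}
i\partial_tv_j=\omega_j\,\cU^\dagger\Op(b_{\mu_j})\,\cU\,v_j .
\end{equation}
The differential of $b_0\circ\kappa_t$ at $z_0$ is $\dot\ell_t$. By Eqs.~\eqref{egorov} and~\eqref{taylor}, for $v\in\cC(C\delta)$,
\begin{equation}\label{lin}
\cU^\dagger\Op(b_{\mu_j})\,\cU\,v=\big[b_{\mu_j}(t,z_t)+\dot\ell_t(Z)\big]v+O(\delta^2).
\end{equation}
In fact the three remainders are of order $\ep$, $\mu_j^2\delta$ and $\delta^2$, and the first two are $O(\delta^2)$ by Eqs.~\eqref{class} and~\eqref{small}.

If the operator in Eq.~\eqref{inter} is replaced by the square bracket, the equation can be solved exactly, because commutators of linear operators are numbers. The solution is
\begin{align}
\tilde v_j(t)&=e^{-i\theta_j(t)}\,e^{-i\omega_j\ell_t(Z)}f,\label{vtilde}\\
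\dot\theta_j&=\omega_jb_{\mu_j}(t,z_t)+\tfrac12\ep\omega_j^2\{\ell_t,\dot\ell_t\},\quad\theta_j(0)=0.\label{theta}
\end{align}
The exponential of $\ell_t(Z)$ translates $Z$ by $\ep\omega_j(\partial_p\ell_t,-\partial_x\ell_t)$, which is $O(\delta)$ by Eq.~\eqref{small}. Hence $\tilde v_j\in\cC(C\delta)$, and Eq.~\eqref{lin} applies to it. A second use of Duhamel's formula yields
\begin{equation}\label{step2}
\|v_j-\tilde v_j\|\le C\omega_j\delta^2\le CK\delta .
\end{equation}
Finally, we apply Eqs.~\eqref{egorov} and~\eqref{taylor} to the components of $\chi e-e(t,z_t)$. Equations~\eqref{step1} and~\eqref{step2} then combine into
\begin{equation}\label{sol}
\Psi_{jL}(t)=e(t,z_t)\,\cU(t)\,\tilde v_j(t)+O(\delta+\bar\mu).
\end{equation}
All the diffraction and lensing of the packet is contained in $\cU$, which is common to the mass eigenstates and has not been approximated. This is why the estimate is uniform in the width.

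\subsection{Detection}

We insert Eq.~\eqref{sol} in Eq.~\eqref{F} and put $t=t_D+\delta\tau$. The variable $\tau$ is bounded and $e^\dagger Qe=1+O(\delta)$ on the support of $w$. With $X_t=\cU^\dagger\hat x\,\cU$, it follows that
\begin{equation}\label{F2}
F_{jk}=\int\!\dd\tau\,\Big\langle\tilde v_k,W\Big(\tau,\frac{X_t-x_D}{\delta}\Big)\tilde v_j\Big\rangle+O(\delta+\bar\mu).
\end{equation}
To simplify this expression we use, for self-adjoint $\mathsf A$ and $\mathsf B$,
\begin{equation}\label{duh}
\|(e^{i\mathsf A}-e^{i\mathsf B})v\|\le\sup_{0\le r\le1}\|(\mathsf A-\mathsf B)e^{ir\mathsf B}v\| .
\end{equation}

By Eqs.~\eqref{egorov} and~\eqref{taylor}, for $v\in\cC(\delta')$ with $\delta'\ge\delta$,
\begin{equation}\label{Xlin}
\big\|\big[X_t-x_D-\delta\tau\,\dot x_D-Y(Z)\big]v\big\|\le C\delta'^2 .
\end{equation}
Write $W(\tau,\cdot)$ as a Fourier integral over $\xi\in\mathbb R^3$, and take $\mathsf A=\xi\cdot(X_t-x_D)/\delta$ and $\mathsf B=\xi\cdot[\tau\dot x_D+Y(Z)/\delta]$. The operator $e^{ir\mathsf B}$ translates $Z$ by at most $C\ep|\xi|/\delta\le C\delta|\xi|$. We may thus use Eq.~\eqref{Xlin} with $\delta'=C\delta(1+|\xi|)$, and the right side of Eq.~\eqref{duh} is at most $C\delta(1+|\xi|)^3$. The Fourier transform of $W$ decays rapidly. The second argument of $W$ in Eq.~\eqref{F2} can therefore be replaced by $\tau\dot x_D+Y(Z)/\delta$, with an error $O(\delta)$.

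Next, $\ell_t-\ell=O(\delta)$ on the support of $w$. By Eq.~\eqref{duh}, replacing $\ell_t$ with $\ell$ in $\tilde v_j$ costs $O(\omega_j\delta^2)=O(\delta)$. Likewise, Eqs.~\eqref{small} and~\eqref{theta} give $\theta_j(t)=\theta_j(t_D)+\omega_j\dot\lambda\,\delta\tau+O(\delta)$.

We have thus proved that, under assumptions~\eqref{hyp1} and~\eqref{hyp2},
\begin{equation}\label{main}
F_{jk}=e^{-i\theta_{jk}}\big\langle T_kf,\,\cD_{jk}\big(Y(Z)\big)\,T_jf\big\rangle+O(\delta+\bar\mu),
\end{equation}
where
\begin{align}
T_j&=\exp[-i\omega_j\ell(Z)],\\
\cD_{jk}(y)&=\int\dd t\;e^{-i\omega_{jk}\dot\lambda t}\,w(t,\dot x_Dt+y),\\
\theta_{jk}&=\theta_j(t_D)-\theta_k(t_D)=\Phi_{jk}+O(\ep\max_l\omega_l^2).
\end{align}
The last remainder is the familiar phase correction of order $m^4L/E^3$, and it is given explicitly by Eq.~\eqref{theta}. Equation~\eqref{main} reduces the flavor density matrix to the initial profile and to the first variation of a single null geodesic.

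\section{Decoherence in metric theories of gravity}\label{sec4}

\subsection{Upper bound on coherence}

Let $\hat s=p_0\cdot(\hat x-x_0)$ be the proper longitudinal position at the source, and let $n(s)$ be its probability density in the state $f$. The identity~\eqref{id1} gives
\begin{equation}\label{shift}
T_j^\dagger\,\hat s\,T_j=\hat s+\ep\omega_j\,\ell(0,p_0)=\hat s-\frac{\omega_j\lambda}{E}.
\end{equation}
The density of $\hat s$ in the state $T_jf$ is thus $n(s+\omega_j\lambda/E)$.

By the identity~\eqref{id2}, $\hat s=p_D\cdot Y(Z)$ is a linear combination of the commuting operators $Y(Z)$. It therefore commutes with $\cD_{jk}(Y(Z))$. If wave functions are regarded as functions of $s$ with values in the transverse space $L^2(\mathbb R^2)$, the latter operator acts separately at each $s$. Its norm is at most one by Eq.~\eqref{eff}. Applying the Cauchy--Schwarz inequality at each $s$ in Eq.~\eqref{main}, we obtain
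\begin{equation}\label{bound}
|F_{jk}|\le\int\!\dd s\,\sqrt{n(s)\,n\Big(s+\frac{\Phi_{jk}}{E}\Big)}+O(\delta+\bar\mu).
\end{equation}

The integral depends only on the phase and on local properties of the source. Gravity can focus and shear the beam, but it cannot undo the longitudinal separation. For a Gaussian density $n$ of standard deviation $\sigma$, whatever the transverse structure of the packet,
\begin{equation}\label{gbound}
|F_{jk}|\le\exp\Big[-\frac{\Phi_{jk}^2}{8E^2\sigma^2}\Big]+O(\delta+\bar\mu).
\end{equation}
This is the flat-space damping factor, written as a function of the phase. If instead $n$ is supported in an interval of length $l$, the integral in Eq.~\eqref{bound} vanishes for $|\Phi_{jk}|\ge El$. The number of oscillations then cannot exceed the number of wavelengths in the packet. Nussinov's estimate~\cite{nussinov} is in this sense an upper bound in every spacetime.

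The bound concerns probabilities per emitted neutrino and detectors that do not resolve energy. As in flat space, the contrast can be raised by selecting a small fraction of the events, for instance with a precise energy measurement~\cite{knw}.

\subsection{Gaussian wave-packets}

We first count all neutrinos that cross a hypersurface $\Sigma$ through $D$, transverse to the ray. This may be a time slice or the world volume of a wide screen. Its tangent plane has an equation $t=c\cdot(y-\dot x_Dt)$ for some covector $c$, and the ideal response is
\begin{equation}\label{screen}
\cD_{jk}(y)=\exp(-i\omega_{jk}\dot\lambda\,c\cdot y).
\end{equation}
A smooth screen of thickness $\delta/J$ and radius $J\delta$ reproduces Eq.~\eqref{screen} up to $O(1/J)$ for $|y|\le J\delta$. By Chebyshev's inequality, the part of $T_jf$ outside this radius also has norm $O(1/J)$. Ideal screens are therefore obtained, uniformly in $f$, by letting $J\to\infty$ after $\delta\to0$.

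All three operators in Eq.~\eqref{main} are now exponentials of linear functions of $Z$, and they combine up to a phase. The sum $\ell+\dot\lambda\,c\cdot Y$ is the differential of $\lambda_\Sigma(z)$, the affine length from $z$ to $\Sigma$. Hence, in this limit,
\begin{equation}\label{char}
|F_{jk}|=\Big|\big\langle f,\exp\big[-i\omega_{jk}\,\dd\lambda_\Sigma(Z)\big]f\big\rangle\Big| .
\end{equation}
For any packet shape, the damping factor is the modulus of the characteristic function of the affine length.

Take $f\propto\exp[-|\zeta_x|^2/4\sigma^2+iEp_0\cdot\zeta_x]$ in normal coordinates of the initial slice. Its Wigner function is a product of Gaussians, with variance $\sigma^2$ for each position and $1/(2E\sigma)^2$ for each momentum. Since $\lambda_\Sigma$ has degree $-1$ in $p$, Eq.~\eqref{char} gives $|F_{jk}|=e^{-\Gamma_{jk}}$ with
\begin{equation}\label{Gamma}
\Gamma_{jk}=\frac{\Phi_{jk}^2}{8E^2\sigma^2}\,(1+\Theta^2)+\frac{\Phi_{jk}^2\,\sigma^2}{2}\,\cG^2 .
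\end{equation}
The geometric coefficients are
\begin{equation}
\Theta=|\partial_{p_\perp}\ln\lambda_\Sigma|,\qquad\cG=|\partial_x\ln\lambda_\Sigma| ,
\end{equation}
where $p_\perp$ is orthogonal to $p_0$. They measure the sensitivity of the affine length to the direction and to the point of emission. Minimizing Eq.~\eqref{Gamma} over the width, we find
\begin{equation}\label{floor}
\Gamma_{jk}\ge\frac{\Phi_{jk}^2\,\cG\sqrt{1+\Theta^2}}{2E},
\end{equation}
with equality at $\sigma^2=\sqrt{1+\Theta^2}/(2E\cG)$.

Equation~\eqref{Gamma} shows that the bound~\eqref{gbound} is sharp in every spacetime, provided that $D$ is not conjugate to $P$. In that case $p_\perp\mapsto Y(0,p_\perp)$ is injective, so the orientation $c$ of the screen can be chosen to make $\Theta=0$. For short packets, $E\sigma^2\ll L$, the last term in Eq.~\eqref{Gamma} is negligible compared with the first, and the bound is attained.

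The same short packets can be observed with a small detector. In terms of the Wigner function $\mathcal W$ of $f$, the matrix element in Eq.~\eqref{main} equals
\begin{equation}\label{wigner}
\int\dd^6\zeta\;\mathcal W(\zeta)\,e^{-i\omega_{jk}\ell(\zeta)}\,\cD_{jk}\big(Y(\zeta+\bar\zeta)\big),
\end{equation}
with $\bar\zeta=\frac12\ep(\omega_j+\omega_k)(\partial_p\ell,-\partial_x\ell)$. Now $\delta\sim1/E\sigma$, and the factor multiplying $\mathcal W$ has Lipschitz constant $O(1/\delta)$. Both $\zeta_x$ and $\bar\zeta$ are of order $\sigma$, so they can be dropped from this factor at a cost $O(E\sigma^2)$. To the same accuracy $\theta_{jk}=\Phi_{jk}$, by Eq.~\eqref{small}. By Eq.~\eqref{id1}, the integral over the longitudinal momentum factorizes and gives $\exp(-\Phi_{jk}^2/8E^2\sigma^2)$.

What remains is an average over $p_\perp$, in which $y=Y(0,p_\perp)$ spans the plane $p_D\cdot y=0$. Suppose that $w$ is concentrated around a timelike world line through $D$ with velocity $V$. Then $\cD_{jk}$ is concentrated around the line $y=(V-\dot x_D)t$. This line meets the plane only at $t=0$, because a null and a timelike vector are never orthogonal. Thus, when $\delta\to0$, $E\sigma^2\to0$ and then the detector shrinks relative to the beam, only $p_\perp=0$ and $t=0$ contribute, and
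\begin{equation}\label{lock}
\frac{F_{jk}}{\sqrt{F_{jj}F_{kk}}}\to\exp\Big[-i\Phi_{jk}-\frac{\Phi_{jk}^2}{8E^2\sigma^2}\Big].
\end{equation}
For such a measurement, gravity enters through the phase alone.

\subsection{Radial motion and the strong equivalence principle}

In a static field $N|p|$ is conserved, and Eq.~\eqref{affine} becomes
\begin{equation}\label{static}
\lambda_\Sigma(x,p)=\frac{\Lambda}{N(x)|p|},\qquad\Lambda=\int N^2\dd t ,
\end{equation}
with the integral taken along the ray. Consider outgoing radial motion in
\begin{equation}
\dd s^2=-A(r)\,\dd t^2+B(r)\,\dd r^2+R^2(r)\,\dd\Omega^2,
\end{equation}
and let $\Sigma$ be the sphere $r=r_D$. Then $\Lambda=\int_{r_P}^{r_D}\sqrt{AB}\,\dd r$, and all transverse derivatives vanish by symmetry. The proper radial derivative of $\ln\lambda_\Sigma$ is $-1/\lambda-g$, where $g=A'/(2A\sqrt B)$, evaluated at $r_P$, is the gravitational acceleration at the source. Therefore
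\begin{equation}\label{radial}
\Gamma_{jk}=\frac{\Delta m_{jk}^4\Lambda^2}{32\,\sigma_x^2E_\infty^4}+\frac{\Delta m_{jk}^4\,\sigma^2}{8E^2}\,(1+g\lambda)^2,
\end{equation}
with $E_\infty=\sqrt{A(r_P)}\,E$ and $\sigma_x=\sigma/\sqrt{A(r_P)}$.

The first term has the form found in~\cite{chatelain,sadeghi}. Our derivation fixes the meaning of $\sigma_x$ in it: it is the duration of the pulse in Killing time. For $A=1+2\phi$ and $B=1-2\psi$ one has $\Lambda=r_D-r_P+r_{SEP}$ to first order, and Eq.~\eqref{old} is recovered. At $g=0$ the second term is the flat-space localization factor~\cite{gkl}. Gravity multiplies it by $(1+g\lambda)^2$, so that it grows with the baseline.

We can now say precisely what the weaker damping at $r_{SEP}<0$ means. The factor that reduces the square root of the exponent in Eq.~\eqref{old} reduces the phase as well, and no oscillation is gained. Equation~\eqref{gbound} shows that no strong, rotating or time-dependent field does better.

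It is also useful to relax the assumption $\beta=1$ made in~\cite{blps}. In the post-Newtonian metric~\cite{will} of a mass $M$, with $\phi=-GM/r$, one has $A=1+2\phi+2\beta\phi^2+\dots$ and $B=R^2/r^2=1-2\gamma\phi+\dots$. Comparing $\Lambda$ with the difference of areal radii, which is independent of the coordinates, we get
\begin{equation}\label{ppn}
\Lambda-(R_D-R_P)=(\gamma-1)GM\ln\frac{r_D}{r_P}+O\Big(\frac{G^2M^2}{r_P}\Big).
\end{equation}
The leading effect measures $\gamma-1$, which determines the Nordtvedt parameter $\eta=4\beta-\gamma-3$ only if $\beta$ is known. A theory with $\gamma=1$ and $\beta\ne1$ violates SEP without producing this effect, while one with $\eta=0$ and $\gamma\neq1$ does produce it.

\subsection{Experimental constraint}

For a ray from the solar surface to the Earth, $GM\simeq1.48$~km and $r_D/r_P\simeq215$. By Eq.~\eqref{ppn}, the relative change of the phase is $5\times10^{-8}(\gamma-1)$. The Cassini result $\gamma-1=(2.1\pm2.3)\times10^{-5}$~\cite{cassini} limits it to a few parts in $10^{12}$. A terrestrial detector is much smaller than the diffracted beam, so Eq.~\eqref{lock} is the relevant limit. The relative change of the damping exponent is then twice that of the phase, and it provides no independent test of gravity.

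The bound can instead be used to constrain the source. If an interference term of modulus $\mathcal V$ is observed at phase $\Phi_{jk}$, in the normalization~\eqref{eff}, a Gaussian longitudinal profile must satisfy
\begin{equation}
E\sigma\ge\frac{|\Phi_{jk}|}{\sqrt{8\ln(1/\mathcal V)}}
\end{equation}
to leading order. This inference requires no knowledge of the gravitational field along the path.

\subsection{Discussion}

We finally examine the two additional gravitational terms. For radial emission with $g>0$, Eq.~\eqref{floor} reads
\begin{equation}
\Gamma_{jk}\ge\frac{\Delta m_{jk}^4\,\lambda\,(1+g\lambda)}{8E^3}.
\end{equation}
The affine length at which $\Gamma_{jk}=1$ therefore obeys
\begin{equation}\label{ceiling}
\lambda_{coh}\le\frac{1}{|\Delta m_{jk}^2|}\sqrt{\frac{8E^3}{g}},
\end{equation}
independently of the width. In flat space the corresponding limit is $8E^3/\Delta m_{jk}^4$.

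The origin of Eq.~\eqref{ceiling} is simple. A short packet has a relative energy spread $1/(2E\sigma)$. A long one extends over different redshifts, and its conserved energy acquires a relative spread $g\sigma$. The mechanism is akin to the dephasing of clocks by time dilation~\cite{zych,pikovski}. Unlike Eq.~\eqref{bound}, this limit refers to the Gaussian state chosen above, and it could be evaded by correlating position and momentum at production.

As an illustration, take $E=10$~MeV, $\Delta m^2=7.5\times10^{-5}\,\mathrm{eV}^2$ and $1/g=50$~km, as for a neutron star. Equation~\eqref{ceiling} gives about $800$~AU, against $9$~Mpc in flat space. The optimal width is about $20\,\mu$m, far above the widths expected in supernovae~\cite{kersten}, so the limit is one of principle. These numbers only evaluate the leading formula, since we have not tracked how the error constants depend on $g\lambda$.

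The angular term matters for non-radial rays. In a static field, light follows unit-speed geodesics of the optical metric $q_{ab}/N^2$. Let $\mathcal J_{1,2}$ be the Jacobi fields of this metric that vanish at the source and whose initial derivatives are orthonormal and transverse to the ray. They stay orthogonal to the ray, so the arrival time at a static screen normal to it is unchanged to first order. Varying Eq.~\eqref{static}, we find
\begin{equation}\label{Theta}
\Theta^2=\frac1{\Lambda^2}\sum_{i=1,2}\Big(\int_0^{t_D}\mathcal J_i^a\,\partial_aN^2\,\dd t\Big)^2 .
\end{equation}

To first order in a weak field it is enough to take $|\mathcal J_i|=t$. For a point lens at distance $d$ from the source, with impact parameter $r_0\ll d,\,\lambda-d$,
\begin{equation}
\Theta\simeq\frac2\lambda\int_0^\lambda\frac{GMr_0\,t\,\dd t}{[r_0^2+(t-d)^2]^{3/2}}\simeq\frac{4GM}{r_0}\,\frac d\lambda .
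\end{equation}
This term depends on $\phi$ alone, whereas $r_{SEP}$ involves $\phi-\psi$ and light bending involves $\phi+\psi$.

In a strong field the angular term can dominate. Consider a ray on the Schwarzschild photon sphere $r=3GM$, which covers an orbital angle $\varphi=t/t_*$ with $t_*=3\sqrt3\,GM$. The optical metric of the orbital plane is $\dd r_*^2+\varrho^2\dd\varphi^2$, where $r_*$ is the tortoise coordinate and $\varrho=r/N$. On the orbit its Gaussian curvature is $-\varrho^{-1}\dd^2\varrho/\dd r_*^2=-1/t_*^2$. The radial Jacobi field is thus $t_*\sinh(t/t_*)$. Since $\partial_{r_*}\ln N^2=2/(9GM)$ there, Eq.~\eqref{Theta} gives
\begin{equation}
\Theta=\frac{2}{\sqrt3}\,\frac{\cosh\varphi-1}{\varphi}.
\end{equation}
The factor $1+\Theta^2$ in Eq.~\eqref{Gamma} is about $16$ after half an orbit and $2.4\times10^3$ after a full one. Both points are caustics, where Eq.~\eqref{main} remains valid. For the flavor content of the whole beam, a one-dimensional treatment underestimates the damping exponent of short packets by these factors.

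\section{Concluding remarks}\label{sec5}

We have extended the weak-field, radial and Gaussian result of~\cite{blps} to arbitrary metrics, rays and packet shapes, with an error of order $\delta+m/E$. The loss of coherence is governed by the variation of the affine length across the packet. One component of this variation is fixed by the homogeneity of null motion, and it yields the sharp bound~\eqref{bound}. The other components depend on the geometry, and for the isotropic Gaussian packets used in the literature they can only add to the damping.

Our analysis applies to minimally coupled neutrinos in vacuum and to a single bundle of rays. The estimates are asymptotic for a fixed geometry, their constants have not been evaluated, and ideal detectors are reached as limits of smooth ones. Matter effects and the interference between distinct lensed images are not covered. Matter potentials and flavor-dependent gravitational couplings change the energy scaling of the phase on which Eq.~\eqref{shift} rests, and it would be interesting to see how the bound is modified by them.

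\end{document}
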